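# Modules are suplattices over large quantaloids, with an application to von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stubbe proved that the modules on a small quantaloid $\mathcal Q$ are the algebras of the presheaf doctrine on $\mathcal Q$-orders. We remove the smallness hypothesis. For every locally small quantaloid we identify the suplattices as the *bounded* modules, give a necessary and sufficient condition for the doctrine to exist, and determine its algebras. The condition fails for the quantaloid of complete lattices, but holds for the quantaloid of weak\*-closed operator spaces. This gives a power set monad and a theory of suplattices for arbitrary von Neumann algebras. The resulting category is not the module category of any small quantaloid.

## 1. Known results and new results

### Known results

Internal suplattices in the sheaves on a locale are the modules on that locale [JT, Pi]. Stubbe's main theorem [S2] extends this: for a **small** quantaloid $\mathcal Q$, the category $\mathsf{Mod}(\mathcal Q)$ is the category of algebras of the presheaf KZ doctrine on $\mathsf{Ord}(\mathcal Q)$. Pu and Zhang [PZ] proved monadicity over typed sets. Shen and Tang [ST] proved monadicity over symmetric $\mathcal Q$-categories when $\mathcal Q$ is involutive. Both keep $\mathcal Q$ small.

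Presheaves in large settings are studied in [DL, G, AM]. Over a large base, the presheaves on a small category generally form a large category. Enlarging the universe therefore does not give a monad on the original orders. We show that such a monad may or may not exist.

On the noncommutative side, Kornell, Lindenhovius and Mislove [KLM] constructed power sets of *quantum sets*, that is, of direct sums of matrix algebras. Jenča and Lindenhovius [JL1] developed quantum suplattices as the algebras of a downset monad in the same setting. These constructions use compact closure, which fails for general von Neumann algebras. The introduction of [JL2] lists the power set monad among constructions that "appear impossible at the level of general von Neumann algebras".

### New results

Fix a Grothendieck universe. A quantaloid has small hom-lattices but may have a large set of objects. Enriched categories, Hilbert spaces and indexing sets are small.

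A *module* is a $\mathsf{Sup}$-functor $M:\mathcal Q^{\rm op}\to\mathsf{Sup}$, with action written $xr$. For $x\in M(X)$ and $y\in M(Y)$, let $\langle x,y\rangle:Y\to X$ be the largest $r$ with $xr\le y$. In the representable module $\widehat X=\mathcal Q(-,X)$ this is the residual $x\backslash y$. A module is *free* if it is a small coproduct of representables, and *set-generated* if it is a quotient of a free module. Write $\mathsf{Mod}_s(\mathcal Q)$ for the category of set-generated modules.

Call $M$ **bounded** if there is a small set $S$ of elements of $M$ such that
$$1_Y\le\bigvee_{s\in S}\langle y,s\rangle\langle s,y\rangle\qquad\text{for all }Y\text{ and all }y\in M(Y).\tag{B}$$

Let $\mathsf{Idm}\,\mathcal Q$ be the split-idempotent completion. Let $\mathsf{Ord}(\mathcal Q)$ be the locally ordered category of $\mathsf{Idm}\,\mathcal Q$-categories and left adjoint distributors. For small $\mathcal Q$, Cauchy completion identifies this with Stubbe's category [S1, §7].

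Write $f^*$ for the right adjoint of $f$. A *supremum* of a distributor $r:Z\to X$ is an arrow $\sup r:Z\to X$ of $\mathsf{Ord}(\mathcal Q)$ with
$$(\sup r)^*=r\backslash 1_X .\tag{sup}$$
This is the usual $r$-weighted colimit of the identity. A *$\mathcal Q$-suplattice* is an order with all suprema, and morphisms satisfy $h\sup r=\sup(hr)$.

We say that *the presheaf doctrine exists* if the inclusion $\mathsf{Ord}(\mathcal Q)\to\mathsf{Dist}(\mathsf{Idm}\,\mathcal Q)$ has a right adjoint. For small $\mathcal Q$ the induced monad is Stubbe's, because presheaf categories classify distributors.

**Theorem A.** *Let $\mathcal Q$ be any quantaloid.*

1. *The locally ordered category of $\mathcal Q$-suplattices is equivalent to that of bounded $\mathcal Q$-modules.*
2. *The following are equivalent: the presheaf doctrine exists; every free module is bounded; the bounded modules are exactly the set-generated ones.*
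3. *When it exists, the presheaf doctrine is a KZ doctrine, and its category of algebras is equivalent to $\mathsf{Mod}_s(\mathcal Q)$.*

*The conditions in (2) fail for $\mathcal Q=\mathsf{Sup}$.*

If $\mathcal Q$ is small, every module is bounded: take all its elements for $S$. So Theorem A contains Stubbe's theorem. The next result gives a case that no small base can cover.

Let $\mathcal H$ be the quantaloid of Hilbert spaces and weak\*-closed spaces of bounded operators. Let $\mathsf{vN}$ be the category of von Neumann algebras and normal unital $*$-homomorphisms. Weaver's quantum relations are recalled in §5.

**Theorem B.**

1. *Every von Neumann algebra $B$ has a power object. This is a von Neumann algebra $PB$ with a bijection, natural in $A$, between $\mathsf{vN}(PB,A)$ and the quantum relations from $A$ to $B$.*
2. *The presheaf doctrine exists for $\mathcal H$. Its category of algebras $\mathsf{Mod}_s(\mathcal H)$ is equivalent to each of the following:*
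   - *the algebras of the power set monad $P$ on $\mathsf{vN}^{\rm op}$;*
   - *the algebras of a downset KZ doctrine on von Neumann algebras with a quantum partial order;*
   - *the quantum partial orders with all suprema.*
3. *$\mathsf{Mod}_s(\mathcal H)$ is not equivalent to $\mathsf{Mod}(\mathcal Q)$ for any small quantaloid $\mathcal Q$.*

Let $\mathcal H_{\rm fd}\subset\mathcal H$ be the full subquantaloid on the spaces $\mathbb C^n$, $n\geq1$.

**Theorem C.**

1. *The category $\mathsf{qSup}$ of [JL1] is equivalent to $\mathsf{Mod}(\mathcal H_{\rm fd})$ and to the category of algebras of the quantum power set monad of [KLM]. It is $*$-autonomous.*
2. *$\mathsf{Mod}_s(\mathcal H)$ is self-dual and symmetric monoidal closed, with $\widehat H\otimes\widehat K\cong\widehat{H\otimes K}$. This monoidal structure is not $*$-autonomous.*
3. *In both settings, every complete lattice is the poset of points of some suplattice.*

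Part (3) confirms an expectation stated in [JL1, §12].

## 2. A general representation theorem

### Preliminaries

For left adjoints $f,g$ and an arbitrary arrow $r$, the following hold in every module, directly from the adjunction inequalities:
$$zf^*\le x\iff z\le xf,\tag{1}$$
$$\langle xr,y\rangle=r\backslash\langle x,y\rangle,\qquad \langle xf,yg\rangle=f^*\langle x,y\rangle g.\tag{2}$$

Coproducts in a quantaloid are biproducts, and $\mathsf{Sup}$-functors preserve biproducts and retracts. This gives the following standard fact.

**(R)** Suppose $\mathcal Q\subseteq\mathcal K$ is full and every object of $\mathcal K$ is a retract of a coproduct of objects of $\mathcal Q$. Then restriction is an equivalence $\mathsf{Mod}(\mathcal K)\simeq\mathsf{Mod}(\mathcal Q)$, which preserves and reflects set-generation. If $X$ splits an idempotent matrix $e$, then $M(X)$ consists of the row vectors $x$ with $xe=x$.

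A *preorder* on $X$ is an arrow $a:X\to X$ with $1\le a$ and $aa\le a$.

**Definition.** An *exact pair* $(\mathcal K,\mathcal F)$ is a quantaloid $\mathcal K$ with a subcategory $\mathcal F$ of left adjoints, containing all objects, such that:

- **(S)** $\mathcal F$ has small coproducts, and they are coproducts in $\mathcal K$.
- **(E)** For every preorder $a$ on $X$ there is $q:X\to Y$ in $\mathcal F$ with $qq^*=1$ and $q^*q\le a$, such that $b=qaq^*$ satisfies $bf=bg\Rightarrow f=g$ for all parallel $f,g\in\mathcal F$ with codomain $Y$.

The pair is *split* if one can always take $q^*q=a$. In that case $b=1$, so the last requirement is automatic. Suprema in a split pair are defined by (sup), with $\sup r\in\mathcal F$.

An element $u\in M(X)$ of a $\mathcal K$-module is *universal* if every element of $M$ equals $uf$ for some $f\in\mathcal F$. It is *representing* if this $f$ is always unique. Call $M$ *$\mathcal F$-bounded* if it has a universal element.

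By (S), it suffices to have a small family $(u_i)$ such that every element is some $u_if$. Also by (S), every set-generated module is a quotient of a single representable.

**Lemma 2.1.** *In an exact pair:*

(a) *Quotients and submodules of $\mathcal F$-bounded modules are $\mathcal F$-bounded.*

(b) *Every $\mathcal F$-bounded module has a representing element $v$. If the pair is split, one can take $\langle v,v\rangle=1$.*

*Proof.* (a) The image of a universal element under a surjection is universal. For a submodule $N\subseteq M$, let $\rho x$ be the largest element of $N$ below $x$. For $n\in N$ and $f\in\mathcal F$, (1) gives
$$n\le xf\iff nf^*\le x\iff nf^*\le\rho x\iff n\le(\rho x)f .$$
So $\rho(xf)=(\rho x)f$. If $u$ is universal in $M$, then $\rho u$ is universal in $N$.

(b) Let $u$ be universal. Apply (E) to $a=\langle u,u\rangle$ and put $v=uq^*$. Since $u\le uq^*q\le ua\le u$, we have $vq=u$, so $v$ is universal. By (2), $a=q^*\langle v,v\rangle q$, whence $\langle v,v\rangle=b$. If $vf=vg$, then $bf=\langle v,vf\rangle=\langle v,vg\rangle=bg$, so $f=g$. ∎

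Part (b) is modelled on the construction of power objects in allegories [FS]. Part (b) of the next theorem uses Linton's description of algebras as presheaves on the Kleisli category [L].

**Theorem 2.2.** *Let $(\mathcal K,\mathcal F)$ be an exact pair.*

(a) *The following are equivalent: the inclusion $\mathcal F\to\mathcal K$ has a right adjoint; every representable is $\mathcal F$-bounded; the $\mathcal F$-bounded modules are exactly the set-generated ones.*

(b) *In that case, the algebras of the induced monad $P$ on $\mathcal F$ form a category equivalent to $\mathsf{Mod}_s(\mathcal K)$.*

(c) *Suppose the pair is split. Then the objects with all suprema, and the arrows preserving them, form a category equivalent to that of $\mathcal F$-bounded modules. If $P$ exists, it is KZ. Both equivalences respect the local orders.*

*Proof.* (a) A value of the right adjoint at $X$ is precisely a representing element $\varepsilon_X:PX\to X$ of $\widehat X$. An $\mathcal F$-bounded module is generated by its universal element, and a set-generated module is a quotient of a representable. Now apply Lemma 2.1.

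For (b) and (c), let $u\in M(X)$ and $v\in N(Y)$ be representing. Through $\varphi(u)=vh$, module maps $\varphi:M\to N$ correspond bijectively to arrows $h\in\mathcal F(X,Y)$ such that
$$ur=us\ \Longrightarrow\ vhr=vhs\qquad\text{for all }r,s:Z\to X.\tag{3}$$

(b) Let $r^\sharp$ be the unique arrow of $\mathcal F$ with $\varepsilon r^\sharp=r$. The monad is given by
$$\eta_X=1_X^\sharp,\qquad Pf=(f\varepsilon)^\sharp,\qquad \mu_X=(\varepsilon_X\varepsilon_{PX})^\sharp .$$
Given $(M,u)$, define $\alpha\in\mathcal F(PX,X)$ by $u\alpha=u\varepsilon_X$. Then $u\alpha\eta=u$, and
$$u\alpha\,P\alpha=u\varepsilon_X P\alpha=u\alpha\,\varepsilon_{PX}=u\varepsilon_X\varepsilon_{PX}=u\alpha\mu .$$
Since $u$ is representing, $(X,\alpha)$ is an algebra.

Let $(Y,\beta)$ come from $(N,v)$. Condition (3) implies $vh\varepsilon=vh\alpha$. Conversely, this equation gives $vhr=vh\alpha r^\sharp$. The arrow $\alpha r^\sharp$ is determined by $ur=u\alpha r^\sharp$, so (3) follows. Since $vh\varepsilon=v\beta\,Ph$, condition (3) is therefore equivalent to $\beta\,Ph=h\alpha$. We have a fully faithful functor from $\mathsf{Mod}_s(\mathcal K)$ to algebras.

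Now let $(X,\alpha)$ be any algebra. On $\widehat X$, put $r\sim s$ when $\alpha r^\sharp=\alpha s^\sharp$. We have $(rt)^\sharp=\mu\,P(r^\sharp)\,t^\sharp$, and hence
$$\alpha(rt)^\sharp=\alpha\,P(\alpha r^\sharp)\,t^\sharp .$$
Thus $r\sim s$ implies $rt\sim st$.

Suppose $r_i\sim s_i:Z\to X$ for all $i$. Let $j_i:Z\to\coprod_i Z$ be the injections. The copairing satisfies $[r_i]^\sharp j_i=r_i^\sharp$, so $[r_i]\sim[s_i]$. Composing with $\bigvee j_i$ gives $\bigvee r_i\sim\bigvee s_i$. Hence $\sim$ is a module congruence.

For $f\in\mathcal F$ we have $\alpha f^\sharp=\alpha\eta f=f$. So the class of $r$ contains exactly one arrow of $\mathcal F$, namely $\alpha r^\sharp$. The class of $1_X$ therefore represents the quotient. Its algebra is $(X,\alpha)$, because $\varepsilon\sim\alpha$.

(c) Let $u\in M(X)$ be representing, with $\langle u,u\rangle=1$. Given $r$, write $ur=uf$ with $f\in\mathcal F$. By (2),
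$$f^*=\langle uf,u\rangle=\langle ur,u\rangle=r\backslash1 .$$
So $X$ has all suprema, and $ur=u\sup r$. Condition (3) now says that $vhr=vh\sup r$ for all $r$, that is, $\sup(hr)=h\sup r$. Moreover, $vh\le vh'$ holds exactly when $h\le\langle v,vh'\rangle=h'$. This proves the claim about local orders.

Conversely, let $X$ have all suprema. Put $r\sim s$ when $r\backslash1=s\backslash1$. This is a congruence on $\widehat X$, because
$$\Big(\bigvee r_i\Big)\backslash1=\bigwedge(r_i\backslash1),\qquad (rt)\backslash1=t\backslash(r\backslash1).$$
The class of $r$ contains exactly one arrow of $\mathcal F$, namely $\sup r$. So the class $u$ of $1_X$ represents the quotient. Also $ur\le u$ if and only if $1\le r\backslash1$, so $\langle u,u\rangle=1$. This proves the equivalence.

Finally, suppose $P$ exists. By Lemma 2.1(b) we may assume $\varepsilon\backslash\varepsilon=1$. Then $f=\varepsilon\backslash(\varepsilon f)$ for $f\in\mathcal F$, so $f\mapsto\varepsilon f$ reflects order. In particular $P$ is locally monotone. From $\varepsilon\eta\varepsilon=\varepsilon$ we get $\eta\varepsilon\le1$, and so
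$$\varepsilon_{PX}P\eta_X=\eta_X\varepsilon_X\le1=\varepsilon_{PX}\eta_{PX}.$$
Hence $P\eta_X\le\eta_{PX}$, which is the KZ condition. ∎

## 3. Proof of Theorem A

Take $\mathcal K=\mathsf{Dist}(\mathsf{Idm}\,\mathcal Q)$ and $\mathcal F=\mathsf{Ord}(\mathcal Q)$. Disjoint unions give (S): the copairing $\bigvee f_ij_i^*$ of left adjoints has right adjoint $\bigvee j_if_i^*$.

A preorder $a$ on a category $X$ is itself a category structure $X_a$ on the same typed set. The matrix $a$ defines distributors $q:X\to X_a$ and $q^*:X_a\to X$, with $q^*q=a$ and $qq^*=1_{X_a}$. So the pair is exact and split.

The hom-matrix of every object of $\mathcal K$ is an idempotent matrix over $\mathcal Q$, so (R) identifies $\mathcal K$-modules with $\mathcal Q$-modules. Free $\mathcal Q$-modules are representable on $\mathcal K$, and every representable on $\mathcal K$ is a retract of one of them. Parts (1)–(3) now follow from Theorem 2.2, Lemma 2.1(a) and the next lemma.

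**Lemma 3.1.** *A module is $\mathcal F$-bounded if and only if it satisfies (B).*

*Proof.* Let $u=(u_i)$ be universal, and let $y\in M(Y)$ with $Y\in\mathcal Q$. Write $y=uf$ with $f\dashv g$. The components satisfy $u_if_i\le y$ and $yg_i\le u_i$. Therefore
$$1_Y\le\bigvee_i g_if_i\le\bigvee_i\langle y,u_i\rangle\langle u_i,y\rangle .$$

Conversely, let $S$ satisfy (B). Let $\mathbb A$ be the category with objects $S$ and homs $\mathbb A(s,s')=\langle s,s'\rangle$. Put $u=(s)_{s\in S}\in M(\mathbb A)$.

Take any $y=(y_b)\in M(\mathbb B)$, so that $y\mathbb B=y$. Define matrices $f_0(s,b)=\langle s,y_b\rangle$ and $g_0(b,s)=\langle y_b,s\rangle$. Then $f=f_0\mathbb B$ and $g=\mathbb Bg_0$ are distributors $\mathbb B\to\mathbb A$ and $\mathbb A\to\mathbb B$.

By (B), $g_0f_0$ lies above the identity matrix, so $gf\ge\mathbb B$. Also $uf\le y$ and $yg\le u$. Thus $ufg\le u$, which means $fg\le\mathbb A$. Hence $f\dashv g$, and $y\le ygf\le uf\le y$. So $u$ is universal. ∎

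**Failure for $\mathsf{Sup}$.** The quantaloid $\mathsf{Sup}$ has coproducts and split idempotents, so here $\mathcal K\simeq\mathsf{Sup}$. Consider the free module $M=\mathsf{Sup}(-,\mathbf 2)^3$. Taking order-theoretic right adjoints identifies elements of $M(Y)$ with triples in $Y$. An arrow then acts by its order-theoretic right adjoint.

If $f$ is a left adjoint *in* $\mathsf{Sup}$, its right adjoint preserves all meets and all joins. A universal element would thus give one complete lattice that maps onto every complete lattice generated by three elements. By Hales's theorem that there is no free complete lattice on three generators [H], such lattices have unbounded cardinality. So $M$ is not bounded. This completes the proof of Theorem A. ∎

## 4. Functions and posets in a dagger quantaloid

Let $\mathcal R$ be a quantaloid with an order-preserving dagger $\dagger$. A *function* is an arrow $f$ with $f\dashv f^\dagger$. A preorder $a$ is an *equivalence* if $a=a^\dagger$, and an *order* if $a\wedge a^\dagger=1$.

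Call $\mathcal R$ *effective* if its category of functions $\mathsf{Fun}(\mathcal R)$ satisfies (S), and every equivalence is $q^\dagger q$ for some $q$ with $qq^\dagger=1$.

The category $\mathsf{Pos}(\mathcal R)$ has as objects the pairs $(X,a)$ with $a$ an order, read as "$\ge$". Its arrows $(X,a)\to(Y,b)$ are the functions with $fa\le bf$. The *monotone relations* are the arrows $r$ with $bra=r$. They form a quantaloid $\mathcal K$ on the same objects, in which $a$ is the identity of $(X,a)$.

The *power set monad* and the *downset monad* are induced by right adjoints to $\mathsf{Fun}(\mathcal R)\to\mathcal R$ and to $\mathsf{Pos}(\mathcal R)\to\mathcal K$, $f\mapsto bf$, respectively.

**Proposition 4.1.** *If $\mathcal R$ is effective, then $(\mathcal R,\mathsf{Fun}(\mathcal R))$ is an exact pair. Suppose also that every representable has a universal element. Then:*

(a) *Both monads exist, and the downset monad is KZ.*

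(b) *$\mathsf{Mod}_s(\mathcal R)$ is equivalent to the algebras of either monad, and to the posets with all suprema.*

(c) *$\mathsf{Mod}_s(\mathcal R)$ is closed under submodules and is self-dual.*

*Proof.* Given a preorder $a$, split the equivalence $a\wedge a^\dagger$ as $q^\dagger q$. Then $b=qaq^\dagger$ is a preorder with $q^\dagger bq=a$. Since
$$q^\dagger(b\wedge b^\dagger)q\le a\wedge a^\dagger=q^\dagger q,$$
it is an order.

For any order $b$ and functions with $bf=bg$, we have $fg^\dagger\le bgg^\dagger\le b$, and likewise $gf^\dagger\le b$. Thus $fg^\dagger\le b\wedge b^\dagger=1$, so $f\le fg^\dagger g\le g$. By symmetry $f=g$. This proves (E). Theorem 2.2 now gives the statements about power sets, and Lemma 2.1 gives closure under submodules.

The same cancellation shows that $f\mapsto bf$ identifies $\mathsf{Pos}(\mathcal R)$ with a subcategory $\mathcal F$ of $\mathcal K$. The arrow $bf$ has right adjoint $f^\dagger b$. Coproducts with block-diagonal orders give (S).

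A preorder on $(X,a)$ in $\mathcal K$ is a preorder $c\ge a$ in $\mathcal R$. Construct $q$ and $b$ from $c$ as above. Then $qa\le qc=bq$, so $q$ is monotone, and
$$(q^\dagger b)(bq)=c,\qquad (bq)(q^\dagger b)=b.$$
So $(\mathcal K,\mathcal F)$ is exact and split. Each $(X,a)$ is a retract of $(X,1)$, so by (R) the quantaloids $\mathcal K$ and $\mathcal R$ have the same modules.

Let $M$ be set-generated. The proof of Lemma 2.1(b) gives $v\in M(Y)$, representing for functions, with $b=\langle v,v\rangle$ an order. In particular $v\in M(Y,b)$. Any $z\in M(Z,c)$ is $vf$ for a function $f$. From $zc=z$ we get $fc\le\langle v,vf\rangle=bf$. So $f$ is monotone and $z=v(bf)$. Hence $M$ is $\mathcal F$-bounded, and Theorem 2.2 gives the rest of (a) and (b).

For self-duality, let $M^\circ(X)$ be $M(X)$ with the reverse order. Define its action, in terms of the original order, by
$$y\le x\star r\iff yr^\dagger\le x.$$
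This is a module, $M^{\circ\circ}=M$, and a map $M\to N$ has a right adjoint which is a module map $N^\circ\to M^\circ$. By (1), $x\star f=xf$ for functions $f$. So a universal element of $M$ is universal in $M^\circ$. ∎

Note that if $(Y,b)$ corresponds to $M$, then $f\mapsto vf$ is an order isomorphism
$$\mathsf{Fun}(\mathcal R)(Z,Y)\cong M(Z),\tag{4}$$
where functions carry the pointwise order: $f\sqsubseteq g$ when $f\le bg$.

## 5. Proof of Theorem B

A von Neumann algebra $A$ acts on a Hilbert space $H_A$, possibly zero, and has commutant $A'$. A *quantum relation* $A\to B$ is a weak\*-closed subspace $V\subseteq\mathcal B(H_A,H_B)$ with $B'VA'\subseteq V$ [W, Daw].

Composition is the weak\*-closed span of products, the identity of $A$ is $A'$, and $V^\dagger=\{v^*:v\in V\}$. This defines a dagger quantaloid $\mathsf{WRel}$. Its orders are Weaver's quantum partial orders. We use the following result.

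**Kornell's theorem** [K1; see also Daw, §3]. *Sending $\pi:A\to B$ to*
$$V_\pi=\{v\in\mathcal B(H_B,H_A): av=v\pi(a)\text{ for all }a\in A\}$$
*is an isomorphism $\mathsf{vN}^{\rm op}\cong\mathsf{Fun}(\mathsf{WRel})$.*

The quantaloid $\mathsf{WRel}$ is effective. Indeed, the projections onto the summands of $\bigoplus A_i$ lie in its commutant and sum weak\* to $1$. So a relation out of $\bigoplus A_i$ is the same as a family of relations out of the $A_i$, which gives (S). An equivalence on $A$ is a von Neumann algebra $e\supseteq A'$. By the bicommutant theorem, it is split by $q=e:A\to e'$.

The quantaloid $\mathcal H$ is the full subquantaloid on the algebras $\mathcal B(H)$. Each $A$ splits the idempotent $A'$ on $\mathcal B(H_A)$. By (R), $\mathcal H$ and $\mathsf{WRel}$ have the same modules.

### Modules of projections

For a Hilbert space $K$, let $L_K(A)$ be the lattice of closed subspaces of $H_A\otimes K$ invariant under $A'\otimes1$. Equivalently, it is the projection lattice of $A\,\overline\otimes\,\mathcal B(K)$. For $V:B\to A$ put
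$$E\cdot V=\overline{\operatorname{span}}\{(v^*\otimes1)\xi:\ v\in V,\ \xi\in E\}.$$
For closed subspaces $E,E'$, the operators $v$ with $(v^*\otimes1)E\subseteq E'$ form a weak\*-closed subspace. So $E\cdot V$ can be computed from any set whose weak\*-closed span is $V$. The module axioms for $L_K$ follow.

**Lemma 5.1.** *$L_K$ has a universal element.*

*Proof.* Let $\pi\in\mathsf{vN}(A,B)$ and $p\in L_K(A)$, and put $p'=(\pi\otimes\mathrm{id})(p)$. For $v\in V_\pi$, comparing matrix entries gives $p(v\otimes1)=(v\otimes1)p'$. This identity gives $p'\cdot V_\pi^\dagger\le p$, and its adjoint gives $p\cdot V_\pi\le p'$. By (1),
$$p\cdot V_\pi=(\pi\otimes\mathrm{id})(p).\tag{5}$$

Let $\kappa=\max(\dim K,\aleph_0)$, and let $C$ be the universal unital C\*-algebra on $\kappa$ contractions. Every von Neumann algebra with at most $\kappa$ generators is a normal quotient of $C^{**}$. So there is a small family $(A_i)$ containing all such algebras up to isomorphism.

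Let $B$ be arbitrary and $p\in L_K(B)$. The matrix entries of $p$, relative to an orthonormal basis of $K$, generate a unital von Neumann subalgebra of $B$ isomorphic to some $A_i$. Hence $p=(\pi\otimes\mathrm{id})(p_0)$ for some $\pi:A_i\to B$ and $p_0\in L_K(A_i)$. By (5), $p=p_0\cdot V_\pi$. The elements of all the $L_K(A_i)$ form a small family, so $L_K$ has a universal element. ∎

A similar cardinality argument is used in [K2]. The next lemma uses the separation of operator spaces by their infinite ampliations, which underlies Weaver's intrinsic description of quantum relations [W].

**Lemma 5.2.** *Every representable $\widehat B$ embeds in some $L_K$.*

*Proof.* For $\eta\in H_B\otimes\ell^2$, let $E_\eta$ be the closure of $(B'\otimes1)\eta$. Put $K=\bigoplus_\eta\ell^2$ and $E=\bigoplus_\eta E_\eta\in L_K(B)$. The module map $\widehat B\to L_K$ determined by $E$ sends $V:A\to B$ to
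$$E\cdot V=\bigoplus_\eta\overline{\{(v^*\otimes1)\eta:v\in V\}}.$$

Suppose $V,W:A\to B$ and $w\in W\setminus V$. By Hahn–Banach, some weak\*-continuous functional vanishes on $V$ but not at $w$. It has the form $x\mapsto(\eta\mid(x\otimes1)\xi)$ with $\xi\in H_A\otimes\ell^2$ and $\eta\in H_B\otimes\ell^2$. Then $\xi$ is orthogonal to the $\eta$-component of $E\cdot V$, but not to that of $E\cdot W$. So the map is injective. ∎

By Lemmas 5.1, 5.2 and 2.1(a), every representable has a universal element. Proposition 4.1 and Kornell's theorem give B(1) and the three equivalences in B(2). We also obtain a concrete description of the suplattices.

**Corollary 5.3.** *The set-generated $\mathcal H$-modules are exactly the quotients of submodules of the modules $L_K$.*

To finish B(2), we check (B) for a set-generated module $M$. Let $u\in M(A)\subseteq M(H_A)$ be universal for functions. Any $y\in M(H)$ is $uf$ for a function $f:\mathcal B(H)\to A$, and $yf^\dagger\le uA'=u$. So, in $\mathcal H$,
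$$1_H\le f^\dagger f\le\langle y,u\rangle\langle u,y\rangle .$$
Thus $S=\{u\}$ satisfies (B), and Theorem A applies.

### No small base suffices

**Lemma 5.4.** *If $\dim H>\dim H_0$, then $\widehat H$ is not generated by elements over $H_0$.*

*Proof.* Otherwise $\mathbb C1_H=\bigvee V_iW_i$ with $W_i:H\to H_0$ and $V_i:H_0\to H$. Then some product $vw$ is a nonzero scalar. So $w:H\to H_0$ is bounded below, which is impossible. ∎

The category $\mathsf{Mod}_s(\mathcal H)$ is closed under small biproducts, quotients and submodules. Its regular epimorphisms are therefore exactly the surjections.

If $\mathcal Q$ is small, every object of $\mathsf{Mod}(\mathcal Q)$ is a regular quotient of a copower of one fixed object, the coproduct of all representables. Such an object in $\mathsf{Mod}_s(\mathcal H)$ would be a quotient of some $\widehat{H_0}$. Every set-generated module would then be generated by elements over $H_0$, contradicting Lemma 5.4. This proves B(3). ∎

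## 6. Proof of Theorem C

The Hilbert space tensor product makes $\mathcal H$ and $\mathcal H_{\rm fd}$ symmetric monoidal quantaloids, where $V\otimes W$ is the weak\*-closed span of the operators $v\otimes w$.

We use Day's theorem [Day]: modules on a small symmetric monoidal quantaloid form a symmetric monoidal closed category, the Yoneda embedding is strong monoidal, and $[\widehat H,M]\cong M(H\otimes-)$.

**Part (1).** The dagger quantaloid $\mathsf{qRel}$ of quantum sets is equivalent to the full subquantaloid of $\mathsf{WRel}$ on the algebras isomorphic to direct sums of matrix algebras [K3; Daw, §2]. This class is closed under direct sums and von Neumann subalgebras [K3, §5]. So $\mathsf{qRel}$ is effective.

Every quantum set is a coproduct of objects of $\mathcal H_{\rm fd}$. By (R), the two quantaloids have the same modules. The row vector listing all elements of all the $M(\mathbb C^n)$ is universal, since any other row vector is obtained from it by reindexing.

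Proposition 4.1 therefore identifies $\mathsf{Mod}(\mathcal H_{\rm fd})$ with the algebras of the power set monad and of the downset monad. By uniqueness of adjoints these are the monads of [KLM] and [JL1]. The algebras of the latter form $\mathsf{qSup}$ [JL1].

Put $D(H)=\mathsf{Sup}(\mathcal H_{\rm fd}(\mathbb C,H),\mathbf 2)$. The Yoneda lemma gives $\operatorname{Hom}(M,D)\cong\mathsf{Sup}(M(\mathbb C),\mathbf 2)$. Each finite-dimensional $H$ has a dual $\overline H$, so $\widehat H\otimes M\cong M(\overline H\otimes-)$. Hence, naturally in $H$ and $M$,
$$[M,D](H)\cong\operatorname{Hom}(\widehat H\otimes M,D)\cong\mathsf{Sup}(M(\overline H),\mathbf 2).$$
Both $H\mapsto\overline H$ and $\mathsf{Sup}(-,\mathbf 2)$ are dualities, so $[-,D]$ is an anti-equivalence. The canonical map $M\to[[M,D],D]$ is the unit of its self-adjunction, and is therefore invertible. Thus $D$ is dualizing.

**Part (2).** Self-duality is Proposition 4.1(c). Apply Day's theorem to $\mathcal H$ in a larger universe. It suffices to show that $\mathsf{Mod}_s(\mathcal H)$ is closed under tensor product and internal hom.

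Let $M$ and $N$ be quotients of $\widehat H$ and $\widehat{H'}$. Then $M\otimes N$ is a quotient of $\widehat{H\otimes H'}$. Also $[M,N]$ embeds in $N(H\otimes-)$. By Corollary 5.3, the latter is a subquotient of some
$$L_K(H\otimes-)\cong L_{H\otimes K}.$$
So $[M,N]$ is set-generated.

Suppose that $D$ is dualizing. The autoequivalence $M\mapsto[M,D]^\circ$ sends the unit $\widehat{\mathbb C}$ to $D^\circ$. So $D^\circ$ is projective with respect to surjections and has exactly two endomorphisms. It is therefore the retract of some $\widehat H$ given by an idempotent $V\ne0$.

The endomorphism $V\mathcal B(H)V$ of this retract is nonzero, so it equals $V$. The arrows $r=V\mathcal B(\mathbb C,H)$ and $s=\mathcal B(H,\mathbb C)V$ then satisfy $rs=V$ and $sr=1_{\mathbb C}$. Hence $D^\circ\cong\widehat{\mathbb C}\cong L_{\mathbb C}$.

Orthocomplementation gives $L_K^\circ\cong L_K$, because $E'\cdot W^\dagger\perp E$ if and only if $E'\perp E\cdot W$. So $D\cong L_{\mathbb C}$.

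Every $M$ is now of the form $[N,L_{\mathbb C}]$, and so embeds in some $[\widehat K,L_{\mathbb C}]\cong L_K$. By self-duality, every $M$ is also a quotient of some $L_K$. But $L_K$ is generated by elements over $\ell^2$: a closed subspace of $H\otimes K$ is a join of lines, and every vector lies in $H_1\otimes K$ for some separable $H_1\subseteq H$. This contradicts Lemma 5.4.

**Part (3).** The points of a poset are the functions into it from $\mathbb C$. For quantum sets, these are the one-dimensional atoms. By (4), the poset of points of the suplattice corresponding to $M$ is $M(\mathbb C)$.

Given a complete lattice $S$, put $M(H)=S\otimes\mathcal H(H,\mathbb C)$, using the tensor product of $\mathsf{Sup}$. This module is set-generated, and $M(\mathbb C)\cong S\otimes\mathbf 2\cong S$. The same formula works over $\mathcal H_{\rm fd}$. ∎
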